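\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\tT}{\widetilde{T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Bounded projections onto simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which unital separable simple $C^*$-algebras are the range of a conditional expectation whenever they are the range of a bounded linear projection on a larger $C^*$-algebra. Apart from the matrix algebras, they are exactly those without tracial states.

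In particular, the CAR algebra and the Jiang-Su algebra sit inside simple $C^*$-algebras as the ranges of projections of norm arbitrarily close to one, but of no completely bounded projection.
\end{abstract}

\section{Introduction}
Tomiyama proved that a projection of norm one from a $C^*$-algebra onto a $C^*$-subalgebra is a conditional expectation \cite{Tom}. It is an old problem whether a conditional expectation must exist as soon as some bounded projection does, that is, as soon as the subalgebra is complemented as a Banach space. For von Neumann algebras, Bunce and Paschke showed that the range of a bounded bimodule projection on $B(H)$ is injective \cite{BP}. Christensen and Sinclair, and Pisier, showed that a completely bounded projection can be replaced by a conditional expectation \cite{CS1}, \cite{CS2}, \cite{Pis}. Haagerup and Pisier proved that the free group factors are not complemented in $B(H)$ \cite{HP}. In the neighbouring cohomology problem of Kadison and Ringrose, the hypothesis of complete boundedness has recently been removed \cite{OAI}.

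The averaging arguments used for von Neumann algebras need weak$^*$ compactness, and for $C^*$-algebras there is an elementary obstruction coming from ideals. The subalgebra $\{f;\ f(0)=f(1)\}$ has codimension one in $C([0,1])$ and is not the range of a conditional expectation. For derivations, Sakai's theorem shows that obstructions of this kind disappear when the algebra is unital and simple \cite{Sak}.

Here we settle the projection problem for all unital separable simple $C^*$-algebras. The answer depends only on the existence of a trace.

\begin{definition}
A $C^*$-algebra $A$ has {\it the expectation property} if every $C^*$-algebra $B\supset A$ which admits a bounded linear projection onto $A$ admits a conditional expectation onto $A$.
\end{definition}

\begin{theorem}\label{Thm1}
Let $A$ be a unital separable simple infinite-dimensional $C^*$-algebra with a tracial state, and let $\e>0$. Then there is a separable simple $C^*$-algebra $B$, containing $A$ unitally and generated by $A$ and one self-adjoint element, such that
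\begin{itemize}
\item[{\rm (i)}] there is a linear projection of norm less than $1+\e$ from $B$ onto $A$;
\item[{\rm (ii)}] no bounded projection from $B$ onto $A$ is an $A$-bimodule map;
\item[{\rm (iii)}] no projection from $B$ onto $A$ is completely bounded.
\end{itemize}
In particular, $A$ does not have the expectation property.
\end{theorem}

\begin{theorem}\label{Thm2}
A unital separable simple infinite-dimensional $C^*$-algebra has the expectation property if and only if it has no tracial state.
\end{theorem}

Matrix algebras have the expectation property because they are injective. Neither theorem assumes nuclearity or any comparison property. We know of no earlier example as in Theorem \ref{Thm1}, even for the CAR algebra. Our $B$ comes from a free product, and we do not know whether it can be chosen nuclear when $A$ is.

To prove Theorem \ref{Thm1} we add to a free semicircular element an infinite sum of elements which excise the trace, in the sense of Akemann, Anderson, and Pedersen \cite{AAP}. The resulting changes of the canonical expectation are cancelled by an almost orthogonal series. The estimate for this series is of Cotlar--Stein type, and for UHF algebras it reflects the monogamy of entanglement. For Theorem \ref{Thm2} we use the plan of Christensen and Sinclair \cite{CS2}, who project completely bounded maps onto module maps. A Baire category argument takes the place of both complete boundedness and weak$^*$ compactness.

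Section 2 contains the facts on excision that we need, and the passage from bimodule projections to conditional expectations. In Section 3 we prove (i) and (ii) of Theorem \ref{Thm1}. Section 4 describes a bounded operator on $A$ in a generic irreducible representation. In Section 5 we deduce Theorem \ref{Thm2} and (iii) of Theorem \ref{Thm1}.

We fix the following notation. From now on $A$ is a unital separable simple infinite-dimensional $C^*$-algebra, and $A_+^1$ is its set of positive contractions. The pure state space $PS(A)$ is Polish in the weak$^*$ topology, and $p_\omega\in A^{**}$ is the support of $\omega\in PS(A)$. When $A$ acts irreducibly on $H$, it contains no non-zero element of the compact operators $\K(H)$. We write $\theta_{\xi,\eta}=\langle\,\cdot\,,\eta\rangle\xi$ and $\omega_\xi=\langle\,\cdot\,\xi,\xi\rangle$, and $p_\xi=p_{\omega_\xi|_A}$ for a unit vector $\xi$. For $e\in A_+$, we let $q_e$ be the projection onto $H_e=\overline{eH}$. This space is infinite-dimensional if $e\neq0$.

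\section{Excision and bimodule projections}
We say that a sequence $h_n\in A_+^1$ {\it excises} a state $\sigma$ if $\|h_n\|\to1$ and
\[\|h_n(a-\sigma(a))h_n\|\to0,\quad a\in A.\]
By \cite[Proposition 2.2]{AAP}, every pure state $\omega$ is excised by a sequence with $\omega(h_n)=1$.

We shall freely use Kadison's transitivity theorem \cite[2.8.3]{Dix}. We also use Glimm's lemma \cite[11.2.1]{Dix} in the following form. If $A$ acts irreducibly on $H$, $\chi$ is a state of $B(H)$ vanishing on $\K(H)$, and $C\subset B(H)$ is a separable $C^*$-algebra, then there is an orthonormal sequence $(\Omega_n)_n$ such that
\begin{equation}\label{Glimm}
\langle c\,\Omega_n,\Omega_m\rangle-\delta_{n,m}\chi(c)\to0\quad(n,m\to\infty),\qquad c\in C.
\end{equation}
The off-diagonal condition is obtained by passing to a subsequence. Every state of $A$ extends to such a $\chi$.

\begin{lemma}\label{Exc}
Let $A$ act irreducibly on $H$, let $e\in A_+$, and let $\zeta\in H_e$ be a unit vector.
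\begin{itemize}
\item[{\rm (1)}] If $(h_n)_n$ excises $\omega_\zeta$ and $\omega_\zeta(h_n)\to1$, then $h_n\to p_\zeta$ weak$^*$ in $A^{**}$.
\item[{\rm (2)}] There is a sequence $h_n\in\overline{eAe}$ which excises $\omega_\zeta$ and satisfies $h_n\zeta=\zeta$.
\item[{\rm (3)}] For any weak$^*$ neighbourhood $U$ of $\omega_\zeta|_A$ there is a non-zero positive $e'\in\overline{eAe}$ such that $\omega_\eta|_A\in U$ for all unit vectors $\eta\in H_{e'}$.
\item[{\rm (4)}] Every tracial state $\tau$ of $A$ is excised by a sequence with $\|h_n\|=1$ and $\tau(h_n)\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) If $a\zeta=0$ then $\|ah_n\|\to0$, and such $a$ are weak$^*$ dense in $A^{**}(1-p_\zeta)$. Thus a cluster point $h$ of $(h_n)_n$ satisfies $(1-p_\zeta)h=0$. Being self-adjoint, it equals $p_\zeta hp_\zeta=p_\zeta$.

(2) The algebra $\overline{eAe}$ acts irreducibly on $H_e$, so it contains a positive contraction $g$ with $g\zeta=\zeta$. If $(k_n)_n$ excises $\omega_\zeta$ and $k_n\zeta=\zeta$, take $h_n=gk_n^2g$.

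(3) Take $e'=(h_n-1/2)_+$ with $h_n$ as in (2) and $n$ large. A unit vector in $H_{e'}$ has the form $h_n\eta'$ with $\|\eta'\|\leq2$.

(4) We have $\tau(p_\eta)=0$ for every unit vector $\eta$, since $p_\eta$ has infinitely many orthogonal equivalent copies. By (1) and (2), the state $\omega_\eta$ is excised by elements of norm one whose traces tend to zero. By (\ref{Glimm}), $\tau$ is a limit of such states, and a diagonal argument applies.
\end{proof}

\begin{proposition}\label{Quasi}
Suppose that $B$ contains $A$ unitally and that $Q:B\to A$ is a bounded $A$-bimodule projection. Then there is a conditional expectation from $B$ onto $A$.
\end{proposition}
\begin{proof}
Averaging $Q$ with $b\mapsto Q(b^*)^*$, we may assume that $Q$ is hermitian. Let $c$ be its norm on the self-adjoint part of $B$, and let $\delta>0$. Take a self-adjoint contraction $x$ such that $e=(Q(x)-c+\delta)_+\neq0$, and $y_1,\dots,y_m\in A$ with $\sum y_j^*e^2y_j=1$. Then $x'=\sum y_j^*exey_j$ is a contraction and $Q(x')\geq c-\delta$. Hence $\|\sigma\circ Q\|=c$ for every state $\sigma$ of $A$.

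The Jordan decomposition is the only way of writing $\sigma\circ Q$ as a difference of positive functionals of total mass $c$. Therefore $\sigma\mapsto|\sigma\circ Q|$ is affine and weak$^*$ continuous. It follows that there is a unital positive map $E:B\to A$ with $\sigma\circ E=c^{-1}|\sigma\circ Q|$ for all $\sigma$.

Let $\omega$ be a pure state, let $f=\omega\circ Q$, and let $(h_n)_n$ excise $\omega$ with $\omega(h_n)=1$. Since $f=f(h_n\cdot h_n)$, we have $|f|(h_n^2)\geq\|f\|=c$. Thus $|f|(a)=|f|(h_nah_n)\to c\,\omega(a)$ for $a\in A$. So $E$ is the identity on $A$, and it is a conditional expectation by \cite{Tom}.
\end{proof}

\section{Complemented subalgebras without expectations}
In this section $\tau$ is a tracial state of $A$, which is faithful by simplicity. We first recall the Fock space model of a free semicircular element (see \cite{VDN}, \cite{Pim}, \cite{Shl}).

Let $A$ act on the first tensor factor in $\bigoplus_{m\geq0}L^2(A)^{\otimes(m+1)}$, and set $\ell\xi=1\otimes\xi$. Then
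\begin{equation}\label{Rel}
\ell^*a\ell=\tau(a)1,\quad a\in A.
\end{equation}
Compression to the summand $m=0$ is a conditional expectation $E$ from $C^*(A,\ell)$ onto $A$. Set $s=\ell+\ell^*$ and $F=C^*(A,s)$. The element $s$ is semicircular and free from $A$, the state $\tau\circ E$ is a faithful trace on $F$, and the Fock space is $L^2(F)$. We denote this trace, and its extension to $F''$, again by $\tau$, and we write $\|y\|_2=\tau(y^*y)^{1/2}$. Right multiplication by $A$ acts on the last tensor factor.

By a {\it polynomial} we mean a formal sum of words $a_0Xa_1\cdots Xa_n$ with $a_j\in A$. If $x$ is a polynomial, repeated use of (\ref{Rel}) writes $x(\ell+\ell^*)$ as a sum of words $a_0\ell a_1\cdots\ell a_m$, $m\geq0$, and of words ending in $\ell^*a$. We call this the {\it normal form}. The vector $x(s)\in L^2(F)$ is the sum of the tensors $a_0\otimes\cdots\otimes a_m$ given by the words of the first kind.

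Let $\cH=\bigoplus_{m\geq1}L^2(F)\otimes L^2(F)$, with the $F$-bimodule structure $g(\alpha\otimes\beta)g'=g\alpha\otimes\beta g'$. We write $(\alpha\otimes\beta)_m$ for a tensor in the $m$-th summand. Define a contractive $A$-bimodule map $\kappa:L^2(F)\to\cH$ by $\kappa=0$ on $L^2(A)$ and
\[\kappa(a_0\otimes\cdots\otimes a_m)=\tau(a_1)\cdots\tau(a_{m-1})\,(a_0\otimes a_m)_m,\quad m\geq1.\]
For a finite-dimensional subspace $V\subset F$, let $\cH_V\subset\cH$ be the algebraic direct sum of the copies of $V\otimes V$. For $f\in A$ and $\xi\in\cH_V$, define $\xi\#f\in F$ linearly in $\xi$ by $(\alpha\otimes\beta)_m\#f=\alpha f^m\beta$.

\begin{lemma}\label{Shift}
Let $(h_n)_n$ be as in Lemma \ref{Exc} {\rm (4)}, let $0\leq t\leq1/2$, and set $f_n=th_n^2$.
\begin{itemize}
\item[{\rm (1)}] $\|h_n(y-\tau(y))h_n\|\to0$ for all $y\in F$.
\item[{\rm (2)}] $\|E(x(s+f_n))-E(x(s))-\kappa(x(s))\#f_n\|\to0$ for every polynomial $x$.
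\item[{\rm (3)}] Given $V$ and $\delta>0$, for all large $n$ we have
\[\|\xi\#f_n\|\leq4t\|\xi\|,\quad\|\xi\#f_n\|_2\leq4t\delta\|\xi\|,\qquad\xi\in\cH_V.\]
\end{itemize}
\end{lemma}
\begin{proof}
(1) By (\ref{Rel}), $\|h_na\ell\|=\|h_na\|_2\to0$ for $a\in A$, and likewise $\|\ell^*ah_n\|\to0$. The normal form gives $\|h_n(y-E(y))h_n\|\to0$ for $y=x(s)$, and hence for all $y\in F$.

(2) Set $\ell_n=\ell+f_n$. Then $s+f_n=\ell_n+\ell^*$ and $\ell^*a\ell_n\to\tau(a)1$. So, up to an error tending to zero, $x(s+f_n)$ is obtained from the normal form of $x(s)$ by replacing each $\ell$ with $\ell_n$ and keeping each $\ell^*$. The words ending in $\ell^*a$ lie in $\ker E$, and
\[E(a_0\ell_na_1\cdots\ell_na_m)=a_0f_na_1\cdots f_na_m.\]
For $m\geq1$, excision shows that the last element differs from $\tau(a_1)\cdots\tau(a_{m-1})a_0f_n^ma_m$ by a null sequence.

(3) Let $(e_i)_i$ be an orthonormal basis of $V$, let $R_n$ be the row $(e_ih_n)_i$, and let $C_n$ be the column $(h_ne_i)_i$. By (1), the matrices $R_n^*R_n=[h_ne_i^*e_jh_n]$ and $C_nC_n^*=[h_ne_ie_j^*h_n]$ have norm at most $2$ for large $n$. If the $m$-th component of $\xi$ has coefficient matrix $c_m$, then
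\[\xi\#f_n=\sum_mt^mR_n(c_m\otimes h_n^{2m-2})C_n,\]
which has norm at most $2\sum_mt^m\|\xi\|\leq4t\|\xi\|$. Its $2$-norm is at most $t\|h_n\|_2\|\xi\|$ times a constant depending only on $V$.
\end{proof}

We now make an inductive choice. Fix $0<t\leq1/2$ with $8t<\e$. Set $t_l=t$ for even $l$ and $t_l=0$ for odd $l$, and let
\[r_0=1,\qquad r_{l+1}=r_l^2/10,\]
so that $\sum_{l>k}r_l\leq r_k$. Let $x_1,x_2,\dots$ list the polynomials with coefficients in a countable dense unital $\mathbb{Q}[\sqrt{-1}]$-$*$-subalgebra of $A$. We shall choose $h_l\in A_+^1$ of norm one and finite rank maps $\Lambda_l:\cH\to F$, and we write
\[w_l=\sum_{k=1}^lt_kh_k^2,\qquad y_{i,l}=x_i(s+w_l),\qquad l\geq0.\]

Suppose that this has been done for all $k<l$, and let $G_l$ be the finite-dimensional space $\sum_{k<l}\Lambda_k(\cH)^*$. Choose a finite rank positive contraction $S_l$ on $L^2(F)$ with the following properties:
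\begin{itemize}
\item its range lies in $F$, and $S_lL^2(A)\subset A$;
\item it fixes $1$, the elements $h_ky_{i,k}$ for $i\leq k<l$, and finitely many elements of $A$ from which the tensors $\kappa(y_{i,l-1})$, $i\leq l$, are formed;
\item its commutators with left and right multiplication by $g\in G_l$ have norm at most $r_l\|g\|$.
\end{itemize}
Indeed, take an increasing sequence of finite-dimensional $E$-invariant subspaces of $F$ which contain the given elements and have dense union. The orthogonal projections onto them have the first two properties, and their convex hull contains a quasicentral approximate unit \cite{Arv}.

Let $m_l\geq1$ be an upper bound for the degrees of $x_1,\dots,x_l$. Let $\Pi_l$ be $S_l\otimes S_l$ on the first $m_l$ summands of $\cH$ and zero on the others, and define
\[\Lambda_l(\xi)=(\Pi_l\xi)\#(t_lh_l^2).\]
We apply Lemma \ref{Shift} to the polynomials $x_i(X+w_{l-1})$, and to a space $V$ containing the range of $S_l$ and its products with $G_l$ on either side. This allows us to choose $h_l$ so that, for $\xi\in\cH$, $g\in G_l$, and $i\leq l$,
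\begin{eqnarray}
&&\|\Lambda_l(\xi)\|\leq4t\|\xi\|,\qquad\|\Lambda_l(\xi)\|_2\leq4tr_l\|\xi\|,\label{A}\\
&&\|g\Lambda_l(\xi)-\Lambda_l(g\xi)\|,\ \|\Lambda_l(\xi)g-\Lambda_l(\xi g)\|\leq4tr_l\|g\|\|\xi\|,\label{B}\\
&&\|E(y_{i,l})-E(y_{i,l-1})-\Lambda_l(\kappa(y_{i,l-1}))\|\leq r_l,\label{C}\\
&&\|h_l\|_2\leq r_l,\qquad\|h_l(y_{i,l-1}-\tau(y_{i,l-1}))h_l\|\leq r_l.\label{D}
\end{eqnarray}
This completes the induction. Observe that $\Lambda_l\circ\kappa$ takes values in $A$.

\begin{definition}
A vector $\xi\in\cH$ is {\it tame} if $\|g\xi\|\leq\|g\|_2$ and $\|\xi g\|\leq\|g\|_2$ for all $g\in F$.
\end{definition}
Tame vectors have norm at most one. If $g\in F$ is a contraction and $\xi$ is tame, then $g\xi$, $\xi g$, and $(g\otimes1)_1$ are tame. Moreover $\kappa(y)$ is tame for every contraction $y\in F''$. Indeed, its components lie in $L^2(A)\otimes L^2(A)$, so that
\[\|g\kappa(y)\|=\|E(g^*g)^{1/2}\kappa(y)\|\leq\|E(g^*g)^{1/2}y\|_2\leq\|g\|_2,\]
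and similarly on the other side.

\begin{lemma}\label{Orth}
If $\xi$ is tame and $0\leq k\leq L$, then
\[\Big\|\sum_{k<l\leq L}\Lambda_l(\xi)\Big\|\leq4t\,(\|\xi\|^2+r_k^2)^{1/2}.\]
\end{lemma}
\begin{proof}
We fix $L$ and use downward induction on $k$, for all tame vectors at once. The case $k=L$ is trivial. Assume the claim for $k+1$, and set
\[z=\frac1{4t}\Lambda_{k+1}(\xi),\qquad Z=\frac1{4t}\sum_{k+1<l\leq L}\Lambda_l(\xi).\]
By (\ref{A}) we have $\|z\|\leq\|\xi\|\leq1$ and $\|z\|_2\leq r_{k+1}$. Hence $z^*\xi$ and $\xi z^*$ are tame and have norm at most $r_{k+1}$. The induction hypothesis for these two vectors, together with (\ref{B}), gives
\[\|z^*Z\|,\ \|Zz^*\|\leq\sqrt2\,r_{k+1}+\sum_{l>k+1}r_l\leq3r_{k+1}.\]
The element $z^*z+Z^*Z$ has the same norm as the $2\times2$ matrix with entries $zz^*$, $zZ^*$, $Zz^*$, $ZZ^*$. Therefore
\begin{eqnarray*}
\|z+Z\|^2&\leq&\max\{\|z\|^2,\|Z\|^2\}+\|Zz^*\|+2\|z^*Z\|\\
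&\leq&\|\xi\|^2+r_{k+1}^2+9r_{k+1}\ \leq\ \|\xi\|^2+r_k^2,
\end{eqnarray*}
which is the claim for $k$.
\end{proof}

In particular, for every $L$,
\begin{equation}\label{Bound}
\Big\|\sum_{l\leq L}\Lambda_l(\kappa(y))\Big\|\leq8t\|y\|,\quad y\in F''.
\end{equation}
Taking $y=s$ we get $\|w_L\|\leq8t$. By (\ref{D}), $w_L$ converges strongly to an element $w\in F''$, and $\|w-w_l\|_2\leq r_l$.

\begin{proof}[Proof of Theorem \ref{Thm1} {\rm (i)} and {\rm (ii)}]
We regard $F$ as the constant sequences in $\ell^\infty(\N,F)/c_0(F)$. Let $b$ be the class of $(s+w_L)_L$, and set $B_0=C^*(A,b)$. By strong convergence, $x(b)\mapsto x(s+w)$ extends to a $*$-homomorphism $\gamma:B_0\to F''$. We first treat $B_0$, and then pass to a simple quotient.

For a polynomial $x$, set
\[P_L(x)=E(x(s+w_L))-\sum_{l\leq L}\Lambda_l(\kappa(x(s+w)))\ \in A.\]
By (\ref{Bound}) we have $\limsup_L\|P_L(x)\|\leq(1+8t)\|x(b)\|$. For each $i$, the number $\|y_{i,l-1}-x_i(s+w)\|_2$ is at most a constant times $r_{l-1}$. So (\ref{A}) and (\ref{C}) show that $(P_L(x_i))_L$ is a Cauchy sequence. Since the elements $x_i(b)$ are dense in $B_0$, the sequence $(P_L(x))_L$ converges for every polynomial $x$. The limit defines a linear map
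\[P:B_0\to A,\qquad\|P\|\leq1+8t.\]
It is a projection, because $\kappa(A)=0$. From (\ref{Bound}) we also obtain
\begin{equation}\label{Defect}
\|P(aya')-aP(y)a'\|\leq16t\|a\|\|a'\|\|\gamma(y)\|,\quad a,a'\in A,\ y\in B_0.
\end{equation}

Next we show that, for every $i$,
\begin{equation}\label{Tail}
\|h_k(x_i(b)-y_{i,k})\|\to0\quad(k\to\infty).
\end{equation}
The difference $x_i(s+w_L)-x_i(s+w_k)$ is a finite sum of terms $y_{j,k}(w_L-w_k)y_{j',L}$, where the pairs $(j,j')$ depend only on $i$. Let $M\geq1$ bound the norms of all these $y_{j,k}$ and $y_{j',L}$, and set $g=h_ky_{j,k}$. For $k\geq j$, every $S_l$ with $l>k$ fixes $g$ and $1$. Hence
\[g(w_L-w_k)=\sum_{k<l\leq L}\Lambda_l((g\otimes1)_1).\]
The vector $M^{-1}(g\otimes1)_1$ is tame and has norm at most $r_k$. By Lemma \ref{Orth}, the sum has norm at most $8tMr_k$ for all $L\geq k$. This proves (\ref{Tail}).

For odd $k$ we have $y_{i,k}=y_{i,k-1}$. So (\ref{D}) and (\ref{Tail}) give
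\begin{equation}\label{Odd}
\|h_k(y-\tau(\gamma(y)))h_k\|\to0\quad(k\ {\rm odd}),\qquad y\in B_0.
\end{equation}
For even $k$, the same two estimates for the polynomial $X$ give
\begin{equation}\label{Even}
\|h_k(b-\tau(\gamma(b)))h_k-th_k^4\|\to0\quad(k\ {\rm even}).
\end{equation}
Suppose that $Q:B_0\to A$ is a bounded bimodule projection, and set $a=Q(b)-\tau(\gamma(b))$. By (\ref{D}), the whole sequence $(h_k)_k$ excises $\tau$ on $A$. Applying $Q$ to (\ref{Odd}) with $y=b$, we get $\tau(a)=0$, and so $\|h_kah_k\|\to0$. Applying $Q$ to (\ref{Even}), we get $t\|h_k^4\|\to0$, which is absurd. Thus no such $Q$ exists.

Finally, let $J$ be a maximal ideal of $B_0$. The quotient map is isometric on $A$, so (\ref{Odd}) shows that $\tau\circ\gamma$ vanishes on $J$. Hence $\gamma(J)=0$, and $P|_J$ is an $A$-bimodule map by (\ref{Defect}). If the ideal $P(J)$ of $A$ were non-zero, there would be $y\in J$ with $P(y)=1$. Then (\ref{Odd}) would give $h_k^2=P(h_kyh_k)\to0$ along the odd $k$. So $P(J)=0$.

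Therefore $P$ induces a projection of norm at most $1+8t$ from the simple $C^*$-algebra $B=B_0/J$ onto $A$. A bounded bimodule projection on $B$ would give one on $B_0$, so there is none.
\end{proof}

\section{Bounded operators in generic representations}
In this section we make no assumption on traces. Let $T:A\to A$ be a linear contraction.

For an irreducible representation $\pi$ on $H$, we identify $A$ with $\pi(A)$. The normal extension $\overline\pi:A^{**}\to B(H)$ is an isomorphism on a direct summand of $A^{**}$. Let $\iota$ be the inverse of this isomorphism, and set
\[\tT=\overline\pi\circ T^{**}\circ\iota:\K(H)\to B(H).\]
For $x,y,u,v\in A$ we define a function $G=G_{x,y,u,v}$ on $PS(A)$ by
\[G(\omega)=\omega(y^*T^{**}(xp_\omega v^*)u).\]
Thus $G(\omega_\zeta)=\langle\tT(\theta_{x\zeta,v\zeta})u\zeta,y\zeta\rangle$ for a unit vector $\zeta\in H$. We fix a countable dense subgroup $\Gamma$ of the unitary group of $A$, and let it act on $PS(A)$ by conjugation.

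\begin{lemma}\label{Baire}
There is a $\Gamma$-invariant comeagre set $D\subset PS(A)$ such that all the restrictions $G|_D$ are continuous. If $\omega\in D$, and $\zeta_n$ are unit vectors in its GNS space with $\omega_{\zeta_n}\to\omega$ on $A$, then $G(\omega_{\zeta_n})\to G(\omega)$.
\end{lemma}
\begin{proof}
Fix a dense sequence $(c_j)_j$ in $A$ and a dense sequence in $A_+^1$. Let $h_n(\omega)$ be the first term $h$ of the latter such that
\[\omega(h)>1-1/n,\qquad\|h(c_j-\omega(c_j))h\|<1/n,\quad j\leq n.\]
These conditions are open in $\omega$, so $h_n$ is a Borel function. By Lemma \ref{Exc} (1),
\[G(\omega)=\lim_n\omega(y^*T(xh_n(\omega)v^*)u).\]
Hence $G$ is Borel, and its restriction to some comeagre set is continuous \cite[8.38]{Kec}. Let $D$ be the intersection of the $\Gamma$-translates of these sets, for $x,y,u,v$ in $\{c_j\}_j$. The other functions $G$ are uniform limits of these.

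For the last assertion, let $\Omega$ be the GNS vector. By transitivity there are $g_n\in\Gamma$ with $\|g_n\Omega-\zeta_n\|\to0$, and $\omega_{g_n\Omega}\in D$.
\end{proof}

For the rest of this section we fix $\omega\in D$, with GNS space $H$ and cyclic vector $\Omega$.

\begin{lemma}\label{CB}
The map $\tT$ is completely contractive.
\end{lemma}
\begin{proof}
Let $K\subset H$ be a finite-dimensional subspace with orthonormal basis $(x_i\Omega)_i$, where $x_i\in A$. Let $T_K:B(K)\to B(K)$ be the compression of $\tT$. It suffices to show that $T_K$ is completely contractive.

Take $(\Omega_n)_n$ as in (\ref{Glimm}), with $C=A$ and $\chi|_A=\omega$. For $N\geq2$, define $W_n:K\otimes\C^N\to H$ by $W_n(x_i\Omega\otimes\delta_j)=x_i\Omega_{n+j}$. Then $W_n^*W_n\to1$. Let $\Psi$ be a cluster point of the maps $k\mapsto W_n^*\tT(W_nkW_n^*)W_n$. It is a contraction on $B(K)\otimes M_N$.

For a unit vector $c\in\C^N$, the vectors $\zeta_n=\sum_jc_j\Omega_{n+j}$ satisfy $\omega_{\zeta_n}\to\omega$ on $A$ and $W_n(x_i\Omega\otimes c)=x_i\zeta_n$. So Lemma \ref{Baire} gives
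\[(1\otimes p)\Psi(k\otimes p)(1\otimes p)=T_K(k)\otimes p\]
for all $k\in B(K)$ and all rank one projections $p\in M_N$. This identity survives averaging $\Psi$ over conjugation by $U(N)$. The conjugation-equivariant maps on $M_N$ are spanned by $\id$ and $\Tr(\cdot)1$. Hence we may assume that
\[\Psi(k\otimes m)=\Psi_1(k)\otimes m+\Tr(m)\Psi_2(k)\otimes1,\qquad\Psi_1+\Psi_2=T_K.\]
Taking $m=1$ gives $\|\Psi_1+N\Psi_2\|\leq1$, and so $\|\Psi_2\|\leq2/(N-1)$. Compressing to a fixed corner $M_d\subset M_N$ and letting $N\to\infty$, we obtain $\|T_K\otimes\id_{M_d}\|\leq1$.
\end{proof}

Let $\cC$ be the set of $c\in B(H)$ such that $\omega_{\zeta_n}(c)\to\omega_\zeta(c)$ whenever $\zeta_n,\zeta$ are unit vectors with $\omega_{\zeta_n}\to\omega_\zeta$ on $A$. It is a norm closed self-adjoint subspace containing $A$. It is stable under $c\mapsto y^*cy$ for $y\in A$, so by polarization it is an $A$-bimodule.

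\begin{proposition}\label{Form}
There are $a_i,b_i\in\cC$, indexed by a countable set $I$, such that
\begin{equation}\label{Elem}
\tT(k)=\sum_ia_ikb_i,\qquad\sum_ia_ia_i^*\leq1,\qquad\sum_ib_i^*b_i\leq1.
\end{equation}
They can be chosen so that each of the sets $\{(\omega_\zeta(a_i))_i;\ \zeta\in H\}$ and $\{(\omega_\zeta(b_i))_i;\ \zeta\in H\}$ spans a dense subspace of $\ell^2(I)$.
\end{proposition}
\begin{proof}
By Lemma \ref{CB} and the representation theorem for completely bounded maps \cite[Theorem 8.4]{Pau}, we have $\tT(k)=V^*(k\otimes1)W$ with contractions $V,W:H\to H\otimes\ell^2$. Cut $\ell^2$ down to the smallest closed subspace $L$ with $VH\subset H\otimes L$, and then do the same for $W$. This gives (\ref{Elem}) and the density assertions, with $a_i,b_i\in B(H)$ (cf.\ \cite{Smi}). It remains to show that $a_i,b_i\in\cC$.

The maps $c\mapsto\sum c_ia_i$ and $c\mapsto\sum c_ib_i$ are contractions on $\ell^2(I)$. So
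\[[\varphi,\psi]=\sum_i\varphi(a_i)\psi(b_i)\]
is a bounded bilinear form on $B(H)^*$. In each variable it is the evaluation at an operator, and hence it is separately weak$^*$ continuous. Let ${\cal S}$ be the convex semigroup of unital completely positive maps on $B(H)$ which fix $A$ pointwise. They are $A$-bimodule maps.

If $\zeta$ is a unit vector and $\chi$ is a state of $B(H)$ which agrees with $\omega_\zeta$ on $A$, then
\[\langle\Phi_\chi(k)x\zeta,y\zeta\rangle=\chi(y^*kx),\quad x,y\in A,\]
defines $\Phi_\chi\in{\cal S}$ with $\chi=\omega_\zeta\circ\Phi_\chi$. In particular some $\Phi_0\in{\cal S}$ vanishes on $\K(H)$. It also follows, by considering the cluster points of $(\omega_{\zeta_n})_n$, that an operator fixed by all of ${\cal S}$ belongs to $\cC$.

We claim that
\begin{equation}\label{Inv}
[\varphi\circ\Phi,\psi\circ\Phi]=[\varphi,\psi],\qquad\Phi\in{\cal S},\ \varphi,\psi\in B(H)^*.
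\end{equation}
First let $\Phi$ vanish on $\K(H)$. By separate continuity we may assume that $\varphi=\omega_\Omega(y^*\cdot x)$ and $\psi=\omega_\Omega(v^*\cdot u)$, with contractions $x,y,u,v\in A$. Take $(\Omega_n)_n$ as in (\ref{Glimm}) for $\chi=\omega_\Omega\circ\Phi$ and $C=C^*(A,a_i,b_i)$. The vectors
\[\alpha_n=(\omega_{\Omega_n}(y^*a_ix))_i,\qquad\beta_n=(\omega_{\Omega_n}(v^*b_iu))_i\]
converge weakly in $\ell^2(I)$ to $(\varphi(\Phi(a_i)))_i$ and $(\psi(\Phi(b_i)))_i$. Passing to a subsequence, we may assume that the bilinear products $\alpha_n\cdot\beta_m$ tend to $[\varphi\circ\Phi,\psi\circ\Phi]$ as $n,m\to\infty$ with $n\neq m$.

For $z\in\T^N$ set $\zeta_{n,z}=N^{-1/2}\sum_jz_j\Omega_{n+j}$. Then
\begin{eqnarray*}
\int G(\omega_{\zeta_{n,z}})\,dz&=&\frac1{N^2}\sum_{j,k}\alpha_{n+j}\cdot\beta_{n+k}\\
&&+\frac1{N^2}\sum_k\Big\langle\tT\Big(\sum_{j\neq k}\theta_{x\Omega_{n+j},v\Omega_{n+j}}\Big)u\Omega_{n+k},y\Omega_{n+k}\Big\rangle.
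\end{eqnarray*}
The second term has modulus at most $1/N$. By Lemma \ref{Baire}, the left side tends to $G(\omega)=[\varphi,\psi]$ as $n\to\infty$. Hence the two sides of (\ref{Inv}) differ by at most $3/N$ for every $N$, so they are equal. For general $\Phi$, apply this case to $\Phi_0$ and to $\Phi\circ\Phi_0$.

Now set $\Delta=\Phi-\id$. Applying (\ref{Inv}) to $\id+\lambda\Delta$ for $0\leq\lambda\leq1$, we get
\[[\varphi\circ\Delta,\psi\circ\Delta]=0,\qquad[\varphi\circ\Delta,\psi]+[\varphi,\psi\circ\Delta]=0.\]
Hence $[\varphi,\psi\circ\Delta^2]=0$ for all $\varphi,\psi$. The sequence $[\varphi,\psi\circ\Phi^n]$ is thus a bounded arithmetic progression, so it is constant. Therefore
\[[\varphi,\psi\circ\Delta]=[\varphi\circ\Delta,\psi]=0.\]
This says that $\Phi$ fixes all the operators $\sum\varphi(a_i)b_i$ and $\sum\psi(b_i)a_i$. By the density assertions it fixes every $b_i$ and every $a_i$.
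\end{proof}

\section{Projections onto $C^*$-algebras without traces}
We now assume that $A$ has no tracial state, and we show that the coefficients in Proposition \ref{Form} lie in $A$. Let $T$, $H$, $a_i$, $b_i$ be as in that proposition. For a unit vector $\zeta$ set
\[Y_\zeta=\sum_i\omega_\zeta(b_i)a_i\in\cC,\qquad\mbox{so that}\quad Y_\zeta\xi=\tT(\theta_{\xi,\zeta})\zeta.\]

Let $\cL$ be the cone of self-adjoint $h\in B(H)$ such that $\omega_\zeta(h)\leq\liminf_n\omega_{\zeta_n}(h)$ whenever $\zeta_n,\zeta$ are unit vectors with $\omega_{\zeta_n}\to\omega_\zeta$ on $A$. It contains the self-adjoint part of $\cC$, and it is stable under $h\mapsto y^*hy$ for $y\in A$. It also contains $dd^*$ for $d\in\cC$, since $\|d^*\zeta\|$ is the supremum of $|\omega_\zeta(du)|$ over the unitaries $u\in A$.

The absence of traces is used only through the next lemma.

\begin{lemma}\label{Room}
Let $\sigma$ be a positive functional on $A$, let $e\in A_+^1$ be non-zero, and let $\delta>0$. Then there is a contraction $x\in\overline{Ae}$ with $\sigma(1-xx^*)<\delta$.
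\end{lemma}
\begin{proof}
The von Neumann algebra $M=\pi_\sigma(A)''$ is properly infinite. Let $p$ be the range projection of $\pi_\sigma(e)$. By simplicity, $1$ is subequivalent to a finite direct sum of copies of $p$. Hence $p$ is properly infinite, and there is $v\in Mp$ with $vv^*=1$. By Kaplansky's density theorem, $v$ is a $*$-strong limit of elements $\pi_\sigma(ye^{1/n})$ with $y\in A$ and $\|y\|\leq1$.
\end{proof}

\begin{proposition}\label{Key}
Let $Y\in\cC$ be a contraction, let $e_0\in A_+$ be non-zero, and let $\e>0$. If $\|Y_\zeta-Y\|\leq\e$ for all unit vectors $\zeta\in H_{e_0}$, then $\dist(Y,A)\leq5\sqrt\e$.
\end{proposition}
\begin{proof}
Set $c=\dist(Y,A)$ and suppose that $c>5\sqrt\e$. In particular $\e<1$. Define $S:A\to\cC$ by $S(x)=T(x)-Yx$, so that $\|S\|\leq2$. We shall superpose two lower estimates for $S$ into a strictly better one, which will contradict the boundedness of $S$.

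Take a functional $f$ of norm one on $B(H)$ with $f(A)=0$ and $f(Y)=c$, and a state $\varphi$ with $|f(k)|^2\leq\varphi(kk^*)$ for all $k$. Set $\sigma(a)=\varphi(YaY^*)$ for $a\in A$. Let $X(e,\delta)$ be the set of contractions $x\in\overline{Ae}$ with $\sigma(1-xx^*)<\delta$. For $x\in X(e,\delta)$, the element
\[d_x=S(x)x^*=(T(x)x^*-Y)+Y(1-xx^*)\in\cC\]
satisfies
\begin{equation}\label{Gain}
\varphi(d_xd_x^*)^{1/2}\geq c-\sqrt\delta,\qquad\|d_x^*\mu\|\leq\|q_eS(x)^*\mu\|,\quad\mu\in H.
\end{equation}

For $\lambda>0$ consider the following statement.
\begin{itemize}
\item[$(*_\lambda)$] For every non-zero positive $e\in\overline{e_0Ae_0}$, every $\delta>0$, and every $h\in\cL$ with $\varphi(h)>-\lambda$, there are $x\in X(e,\delta)$ and $\mu\in H$ such that
\[\|q_eS(x)^*\mu\|^2+\langle h\mu,\mu\rangle>0.\]
\end{itemize}
It suffices to check this for small $\delta$. It holds for $\lambda=c^2$: Lemma \ref{Room} and (\ref{Gain}) give $x\in X(e,\delta)$ with $\varphi(h+d_xd_x^*)>0$, so that $\langle(h+d_xd_x^*)\mu,\mu\rangle>0$ for some $\mu$. Taking $h$ scalar, we see that it fails for $\lambda>4$. Let $\lambda\in[c^2,4]$ be the largest number for which $(*_\lambda)$ holds.

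We shall use $(*_\lambda)$ in the following form. If $\nu>0$ and $\nu\varphi(h)>-\lambda$, then there are $x\in X(e,\delta)$, a unit vector $\zeta\in H_e$, and $\mu\in H$ such that
\begin{equation}\label{Test}
2\re\langle S(x)\zeta,\mu\rangle+\langle h\mu,\mu\rangle>\nu.
\end{equation}
To see this, apply $(*_\lambda)$ to $\nu h$ to get $x$ and $\mu_0$, and choose $\zeta$ with $\langle S(x)\zeta,\mu_0\rangle=\|q_eS(x)^*\mu_0\|$. For $\mu=\alpha\mu_0$ with $\alpha$ real, the difference of the two sides of (\ref{Test}) is a polynomial in $\alpha$ of degree at most two with positive discriminant. So it takes a positive value.

Set $r=c^2/(4\lambda)\leq1/4$. Since $c^2>24\e$, we have
\begin{eqnarray*}
(1-r+\e)(\lambda+\e)&\leq&\lambda-c^2/4+6\e\ <\ \lambda,\\
(1+r)(\lambda-c^2/2)&\leq&\lambda-c^2/4\ <\ \lambda.
\end{eqnarray*}
Hence there is $\lambda'>\lambda$ such that, for all small $\delta$,
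\begin{equation}\label{Const}
(1-r+\e)(\lambda'+\e)<\lambda,\qquad(1+r)\big(\lambda'-(c-\sqrt\delta)^2/2\big)<\lambda.
\end{equation}
We prove $(*_{\lambda'})$, which is the desired contradiction. Let $e$, a small $\delta$, and $h\in\cL$ with $\varphi(h)>-\lambda'$ be given.

{\it The first estimate.} Apply (\ref{Test}) to $h-\e$ with $\nu=1-r+\e$, and use transitivity to write the resulting $\mu$ as $y\zeta_1$ with $y\in A$. We obtain $x_0\in X(e,\delta)$ and a unit vector $\zeta_1\in H_e$ with
\begin{equation}\label{First}
\omega_{\zeta_1}\big(2\re(y^*S(x_0))+y^*(h-\e)y\big)>1-r+\e.
\end{equation}
The operator here lies in $\cL$. By Lemma \ref{Exc} (3), the inequality holds for all unit vectors in an infinite-dimensional subspace of $H_e$. Along an orthonormal sequence the projections $p_\zeta$ are mutually orthogonal. So, after replacing $\zeta_1$, we may also assume that
\[\sigma(1-x_0x_0^*)+\sigma(x_0p_{\zeta_1}x_0^*)<\delta.\]

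Take $h_n\in\overline{eAe}$ as in Lemma \ref{Exc} (2) for $\zeta_1$, and set $g_n=\min(2h_n,1)$. With $p=p_{\zeta_1}$ we have
\[0\leq g_n^2-p\leq g_n-p\leq2(h_n-p).\]
Thus $g_n$ and $g_n^2$ tend to $p$ weak$^*$. It follows that $x_0(1-g_n)\in X(e,\delta)$ for large $n$, and that
\[2|\langle S(x_0g_n)\zeta_1,y\zeta_1\rangle|\to2|\langle(Y_{\zeta_1}-Y)x_0\zeta_1,y\zeta_1\rangle|\leq\e+\e\|y\zeta_1\|^2.\]
By (\ref{First}), for a large $n$ the element $x_1=x_0(1-g_n)$ satisfies
\begin{equation}\label{One}
2\re\langle S(x_1)\zeta,y\zeta\rangle+\langle hy\zeta,y\zeta\rangle>1-r
\end{equation}
at $\zeta=\zeta_1$. For $e_1=(h_n-1/2)_+$ we have $x_1e_1=0$ and $\zeta_1\in H_{e_1}$. By Lemma \ref{Exc} (3) there is a non-zero positive $e_2\in\overline{e_1Ae_1}$ such that (\ref{One}) holds for all unit vectors $\zeta\in H_{e_2}$.

{\it The second estimate.} Set $d=d_{x_1}$. By (\ref{Gain}) and (\ref{Const}), we can apply (\ref{Test}) to $e_2$ and $h+dd^*/2\in\cL$ with $\nu=1+r$. We obtain $x_2\in X(e_2,\delta)$, a unit vector $\zeta_2\in H_{e_2}$, and $\mu_2\in H$ with
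\begin{equation}\label{Two}
2\re\langle S(x_2)\zeta_2,\mu_2\rangle+\langle h\mu_2,\mu_2\rangle+\frac12\|d^*\mu_2\|^2>1+r.
\end{equation}

{\it Superposition.} For $z\in\T$ set
\[x(z)=\frac{x_1+zx_2}{\sqrt2},\qquad\mu(z)=\frac{y\zeta_2+z\mu_2}{\sqrt2}.\]
Since $x_1x_2^*=0$, we have $x(z)x(z)^*=(x_1x_1^*+x_2x_2^*)/2$, and so $x(z)\in X(e,\delta)$. The coefficients of $1$ and $z$ in the trigonometric polynomial $q_eS(x(z))^*\mu(z)$ are
\[\eta_0=\frac12q_e\big(S(x_1)^*y\zeta_2+S(x_2)^*\mu_2\big),\qquad\eta_1=\frac12q_eS(x_1)^*\mu_2.\]
We have $\|\eta_0\|^2\geq2\re\langle\zeta_2,\eta_0\rangle-1$, and $\|\eta_1\|^2\geq\|d^*\mu_2\|^2/4$ by (\ref{Gain}). Using Bessel's inequality, (\ref{One}) at $\zeta=\zeta_2$, and (\ref{Two}), we get
\begin{eqnarray*}
&&\int_\T\big(\|q_eS(x(z))^*\mu(z)\|^2+\langle h\mu(z),\mu(z)\rangle\big)\,dz\\
&&\qquad\geq\|\eta_0\|^2+\|\eta_1\|^2+\frac12\langle hy\zeta_2,y\zeta_2\rangle+\frac12\langle h\mu_2,\mu_2\rangle\\
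&&\qquad>\frac{1-r}2+\frac{1+r}2-1=0.
\end{eqnarray*}
So the integrand is positive for some $z$. This proves $(*_{\lambda'})$.
\end{proof}

The first step of the next proof is the familiar Kadec--Namioka argument for finding open sets of small oscillation.

\begin{proposition}\label{Inner}
For every linear contraction $T:A\to A$ there are $a_i,b_i\in A$ such that {\rm (\ref{Elem})} holds in the GNS representation of every $\omega$ in a comeagre subset of $PS(A)$.
\end{proposition}
\begin{proof}
Fix $\omega_0\in D$, and take $a_i,b_i\in\cC$ as in Proposition \ref{Form}. Give the unit sphere of $H$ the topology induced by $\zeta\mapsto\omega_\zeta|_A$. The map $\beta(\zeta)=(\omega_\zeta(b_i))_i$ is continuous for the weak topology of $\ell^2(I)$.

Let $U$ be a non-empty open set, let $\e>0$, and set $R=\sup_U\|\beta\|$. Choose $\zeta_0\in U$ with $\|\beta(\zeta_0)\|^2>R^2-\e^2/2$. On the open neighbourhood of $\zeta_0$ in $U$ where $\re\langle\beta(\zeta),\beta(\zeta_0)\rangle>R^2-\e^2/2$, we have
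\[\|Y_\zeta-Y_{\zeta_0}\|\leq\|\beta(\zeta)-\beta(\zeta_0)\|\leq\e.\]
By Lemma \ref{Exc} (3) and Proposition \ref{Key}, $\dist(Y_{\zeta_0},A)\leq5\sqrt\e$.

Thus every unit vector $\zeta$ is a limit of vectors $\zeta_n$ with $\dist(Y_{\zeta_n},A)\to0$. The bounded linear map $c\mapsto\sum c_ia_i+A$ from $\ell^2(I)$ to $B(H)/A$ is weakly continuous, so it vanishes at $\beta(\zeta)$. These vectors span a dense subspace, and hence $a_i\in A$. The same argument for $x\mapsto T(x^*)^*$, whose coefficients are $b_i^*$ and $a_i^*$, gives $b_i\in A$.

For $x,y,u,v\in A$, the function
\[G'(\omega)=\sum_i\omega(y^*a_ix)\,\omega(v^*b_iu)\]
is a pointwise limit of continuous functions on $PS(A)$. So its points of continuity form a comeagre set \cite[24.14]{Kec}. It agrees with $G$ on the orbit $\Gamma\omega_0\subset D$, which is dense in $PS(A)$ by (\ref{Glimm}) and transitivity. Hence $G'=G$ at every point of $D$ where $G'$ is continuous. Letting $x,y,u,v$ run through a countable dense subset of $A$, we obtain the required comeagre set.
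\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
If $A$ has a tracial state, it fails the expectation property by Section 3. Suppose that it has none, and fix a state $\psi_0$ of $A$. For a bounded operator $T$ on $A$, take $a_i,b_i$ from Proposition \ref{Inner}, rescaled according to $\|T\|$, and set
\[\rho(T)=\sum_i\psi_0(b_i)a_i\in A.\]

This does not depend on the choice. Indeed, two choices give the same map $\tT$ in some irreducible representation. The two forms $\sum\varphi(a_i)\psi(b_i)$ then agree on its vector functionals, and so on all of $A^*\times A^*$ by separate weak$^*$ continuity. Since finitely many comeagre sets have comeagre intersection, it follows that $\rho$ is linear. Moreover
\[\|\rho(T)\|\leq\|T\|,\qquad\rho(\id)=1,\qquad\rho\big(x\mapsto aT(a'x)\big)=a\rho(T)a',\quad a,a'\in A.\]

Let $P:B\to A$ be a bounded projection. Replacing $B$ by $1_AB1_A$, we may assume that the inclusion is unital. Define
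\[P'(b)=\rho\big(x\mapsto P(bx)\big),\quad b\in B.\]
Then $P'$ is a bounded projection onto $A$ and a right $A$-module map. If $P$ is a left $A$-module map, then so is $P'$. Applying this operation once more, to the left module projection $b\mapsto P'(b^*)^*$, we obtain a bounded bimodule projection. Proposition \ref{Quasi} now gives a conditional expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1} {\rm (iii)}]
Let $A\subset B$ be as constructed in Section 3, and suppose that $Q:B\to A$ is a completely bounded projection. Then $Q\otimes\id$ is a bounded projection from $B\otimes{\cal O}_2$ onto $A\otimes{\cal O}_2$, which is unital, separable, simple, and has no tracial state. By Theorem \ref{Thm2} there is a conditional expectation $E$ from $B\otimes{\cal O}_2$ onto $A\otimes{\cal O}_2$. For a state $\psi$ of ${\cal O}_2$, the map $b\mapsto(\id\otimes\psi)(E(b\otimes1))$ is a conditional expectation from $B$ onto $A$. This contradicts (ii).
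\end{proof}

\end{document}
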